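\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=3cm,right=3cm,top=3cm]{geometry}
\usepackage{hyperref}
\usepackage{cleveref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\operatorname{U}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ABK}{\operatorname{ABK}}
\newcommand{\vn}{\mathbin{\bar\otimes}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
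\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\crefname{lemma}{Lemma}{Lemmas}
\crefname{section}{Section}{Sections}
\crefname{theorem}{Theorem}{Theorems}
\crefname{example}{Example}{Examples}
\crefname{remark}{Remark}{Remarks}
\crefname{proposition}{Proposition}{Propositions}
\crefname{definition}{Definition}{Definitions}
\crefname{appendix}{Appendix}{Appendices}

\title{Partition functions from states on spin and fermion chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the non-local order parameters of a quantum chain that are obtained by reflecting a long interval, or by contracting several copies of a state along two adjacent intervals. For a gapped ground state their phases are expected to converge to partition functions of a topological field theory. Previous proofs concern matrix product states and certain limits of these. In this article, we determine the asymptotics for every translation invariant pure state of a spin chain or a fermion chain, with no assumption on a Hamiltonian. If the state is symmetric and has the split property, we obtain the expected partition function on every closed surface with flat bundle and, for fermions, pin structure, multiplied by an explicit positive number. If the split property fails, all order parameters tend to zero. In particular, the invariants of Pollmann-Turner and the two $\Z_8$-valued invariants of Shapourian-Shiozaki-Ryu exist and are quantized for all symmetric, translation invariant, gapped ground states. For mixed states of a spin chain the contractions yield a field theory with several vacua.
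\end{abstract}

\setlength{\parskip}{0ex}
\tableofcontents
\setlength{\parskip}{1.5ex}

\section{Introduction}

In \cite{PT12} Pollmann and Turner study two non-local order parameters for the symmetry protected phases of a quantum spin chain. The first is the expectation value of a \emph{partial reflection}, which reverses a long interval and leaves the rest of the chain alone. The second, the \emph{partial time reversal}, is the overlap of the density matrix of two adjacent intervals with its partial transpose. Shapourian, Shiozaki and Ryu \cite{SSR17} carry both quantities over to fermions. They argue that for a gapped symmetric chain, interacting or not, the phase tends to an eighth root of unity, namely the partition function of the low energy field theory on the real projective plane.

Behind this proposal stands the conjecture that invertible phases are classified by bordism invariants \cite{KTTW15}. A state on a lattice comes with no spacetime on which such an invariant could be evaluated, and non-local order parameters are meant to supply one. Other surfaces have been considered in \cite{SR17,IKR20}. A general conjecture is due to Del Zotto, Gadde and Putrov \cite{DGP26}, and in the presence of symmetries to the same authors and Radhakrishnan \cite{DGPR26}. It says that the partition function on a triangulated manifold can be extracted from a \emph{multi-invariant}, in which one copy of the ground state is placed on each top-dimensional simplex and the copies are contracted along large regions.

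Even in one space dimension, the available proofs need special states. The computations in \cite{PT12,SR17} are for matrix product states, and those in \cite{SSR17,IKR20} are for solvable wave functions or are numerical. In \cite{DGPR26} the conjecture is proved for injective matrix product states, finite unitary symmetry groups and oriented surfaces. The most general result about fermions that we know is due to Mayer \cite{May22}. He proves that the partial time reversal is quantized on weak-$*$ limits of translation invariant fermionic matrix product states with uniformly bounded correlation length, and he does not treat reflections. On the other hand, Ogata \cite{Og20,Og21} and Bourne-Ogata \cite{BO21} have defined indices for general gapped ground states, using the representation of a half-infinite chain. Their definitions rest on the \emph{split property}, which Matsui derived from the area law \cite{Has07,Mat13,Mat20}; see also \cite{DFC25}.

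The purpose of this article is to compute the order parameters for all translation invariant pure states, in terms of these indices. We work on the infinite line, and we assume neither a gap nor any rate of decay of correlations. For the partial reflection $R_{[-n,n)}$ of a fermion chain the result is
\begin{equation}
\label{eq:intro}
\lim_{n\to\infty}\omega(R_{[-n,n)})=
\begin{cases}
e^{2\pi i\nu/8}\, m_2(\omega) & \text{if $\omega$ is split and reflection invariant,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Here $m_2(\omega)>0$ is the purity of the half-chain, and $\nu\in\Z_8$ is an additive invariant of the phase that takes the value $1$ on the Kitaev chain. Thus, the split property is exactly the condition under which the order parameter survives the limit. We make no claim about higher dimensions.

In \cref{sec:split} we collect what we need about split states. The main tool is a partial isometry that cuts a long interval into two independent ends. It comes from a polar decomposition, and the uniqueness of that decomposition makes it exactly equivariant for all unitary and anti-unitary symmetries; see \cref{lem:cut}. \Cref{sec:vacua} deals with states that need not be split, or even pure. We show that a periodic state decomposes into countably many split pure states, which we call its \emph{vacua}, and a remainder whose density matrices tend to zero in operator norm (\cref{prop:vacua}).

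Multi-invariants are the subject of \cref{sec:multi}. We define them for all closed surfaces, orientable or not, with a flat bundle. \Cref{thm:multi} states that for every periodic state of a spin chain they are asymptotic to the partition function of a topological field theory with the above vacua, weighted by moments of the entanglement spectra. This contains the one-dimensional case of the conjecture of \cite{DGPR26} for periodic gapped ground states on the line. In \cref{sec:reflection} we turn to partial reflections. The computation for split states is short, and most of the work lies in the converse. Two overlapping reflections compose to a translation, and by averaging over these translations we show that a partial reflection that does not tend to zero forces the split property (\cref{prop:converse}).

Fermions are treated in \cref{sec:fermions}, by means of the Jordan-Wigner transformation; a known fact about this transformation is proved in \cref{app:JW}. In \cref{thm:pin} we obtain the partition function on every closed pin$^-$ surface, for every on-site symmetry group, in terms of the Arf-Brown-Kervaire invariant. The statements about the two order parameters of \cite{SSR17}, including \eqref{eq:intro}, are \cref{thm:timereversal,thm:fermionreflection}.

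\section{Split states on spin chains}
\label{sec:split}

We fix our notation, and show how a split state can be cut into pieces in a way that respects its symmetries.

\subsection{The split property}

Let $H$ be a finite-dimensional Hilbert space. Inner products are linear in the second argument. For a finite interval $I=[a,b)\subset\Z$ we put $H_I:=\bigotimes_{x\in I}H$ and $\cB_I:=\B(H_I)$. We write $\cB$ for the C$^*$-inductive limit of the $\cB_I$, we write $\cB_{<a}$ and $\cB_{\geq a}$ for the subalgebras of the two half-chains at $a$, and $\tau$ for the translation by one site to the right. A state $\omega$ on $\cB$ has a GNS triple $(\cH_\omega,\pi_\omega,\Omega_\omega)$ and density matrices $D_I(\omega)\in\cB_I$.

A state is \emph{periodic} if it is invariant under $\tau^\ell$ for some $\ell\geq1$. It is \emph{ergodic} if, for some $\ell$, it is extremal among the $\tau^\ell$-invariant states. Periodic pure states are ergodic. For an ergodic state and $x\in\cB$ we have
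\begin{equation}
\label{eq:ergodic}
\frac1K\sum_{k=0}^{K-1}\pi_\omega(\tau^{k\ell}(x))\Omega_\omega\longrightarrow\omega(x)\Omega_\omega ,
\end{equation}
by the mean ergodic theorem and \cite[Theorem 4.3.17]{BR87}.

\begin{lemma}
\label{lem:separate}
If $\ph\neq\ph'$ are periodic pure states, then there are projections $Q_I\in\cB_I$ with $\ph(Q_I)\to1$ and $\ph'(Q_I)\to0$ as $|I|\to\infty$.
\end{lemma}

\begin{proof}
Let $\ell$ be a common period, and let $x$ be local and self-adjoint with $\ph(x)=1$ and $\ph'(x)=0$. Let $x_I$ be the average of those $\tau^{k\ell}(x)$ that lie in $\cB_I$. By \eqref{eq:ergodic} its variance tends to zero in both states. We take for $Q_I$ its spectral projection for $[\frac12,\infty)$.
\end{proof}

\begin{definition}
A pure state $\ph$ is \emph{split} if $\pi_\ph(\cB_{\geq0})''$ is of type I.
\end{definition}

By a \emph{gapped ground state} we mean a pure ground state of a uniformly bounded interaction of finite range, such that zero is a simple and isolated eigenvalue of the Hamiltonian in the GNS representation. Every gapped ground state is split \cite{Mat13}. This is the only fact about Hamiltonians needed to apply our limit theorems.

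Let $\ph$ be a split pure state. For each $a\in\Z$ we have a factorization $\cH_\ph=\cL_a\otimes\cR_a$ into irreducible representations of $\cB_{<a}$ and $\cB_{\geq a}$. We choose these factorizations such that
\begin{equation*}
\cL_b=\cL_a\otimes H_{[a,b)}\quad\text{and}\quad\cR_a=H_{[a,b)}\otimes\cR_b
\end{equation*}
for $a<b$. Let $\lambda_a$ and $\rho_a$ be the reduced density matrices of $\Omega_\ph$ on $\cL_a$ and $\cR_a$, and let $D_{a,b}$ be the one on $\cL_a\otimes\cR_b$. We define
\begin{equation*}
t_n(\ph,a):=\Tr(\rho_a^n)\in(0,1]
\quad\text{and}\quad
\delta_\ph(a,b):=\|D_{a,b}-\lambda_a\otimes\rho_b\|_1 .
\end{equation*}
The next lemma is a standard form of uniform clustering; compare \cite[Section 5.3]{KMSW06}.

\begin{lemma}
\label{lem:delta}
If $\ph$ is a periodic split pure state, then $\delta_\ph(a,b)\to0$ as $b-a\to\infty$.
\end{lemma}

\begin{proof}
By periodicity we may fix $a$. Let $\chi$ be the difference of the normal states on $\B(\cL_a\otimes\cR_a)$ given by $\Omega_\ph$ and by $\lambda_a\otimes\rho_a$. Then $\delta_\ph(a,b)$ is the norm of $\chi$ on the subalgebra $N_b:=\B(\cL_a\otimes\cR_b)$. It decreases with $b$ and equals $\chi(x_b)$ for some $x_b$ in the unit ball of $N_b$. A weak limit point of the $x_b$ commutes with $\cB_{\geq a}$. Hence it lies in $\B(\cL_a)\otimes1$, where $\chi$ vanishes.
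\end{proof}

\subsection{Symmetries and the cutting of intervals}
\label{sec:symmetries}

Let $G$ be a group, regarded as discrete, with a homomorphism $w:G\to\Z_2$. Let $u$ be a representation of $G$ on $H$ in which $u(g)$ is unitary if $w(g)=0$ and anti-unitary otherwise. We write $u_I(g)$ for its tensor power on $H_I$, and $g\omega$ for the state with density matrices $u_I(g)D_I(\omega)u_I(g)^{-1}$.

If $\ph$ is a split pure state, then so is $g\ph$, with the same $t_n$ and $\delta$. There is a unique (anti-)unitary $U(g):\cH_\ph\to\cH_{g\ph}$ that implements $g$ and sends $\Omega_\ph$ to $\Omega_{g\ph}$, and these operators compose according to the group law. By irreducibility, $U(g)=l_a(g)\otimes r_a(g)$, where the two factors are unique up to opposite phases. We choose them for $a=0$, and determine the others by
\begin{equation}
\label{eq:lr}
l_b(g)=l_a(g)\otimes u_{[a,b)}(g)\quad\text{and}\quad r_a(g)=u_{[a,b)}(g)\otimes r_b(g).
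\end{equation}
On the stabilizer $G_\ph$, the operators $r(g):=r_0(g)$ form a projective representation. Its class
\begin{equation*}
\upsilon_\ph\in H^2(G_\ph,\U(1)_w)
\end{equation*}
is Ogata's index \cite{Og20}; the subscript $w$ means that anti-unitary elements act on $\U(1)$ by conjugation.

The following is an equivariant version of Uhlmann's theorem \cite{Uh76}. We regard $\Omega_\ph$ as a vector in $\cL_a\otimes H_{[a,b)}\otimes\cR_b$, and $\Omega_\ph\otimes\Omega_\ph$ as a vector in $\cL_a\otimes(\cR_a\otimes\cL_b)\otimes\cR_b$.

\begin{lemma}
\label{lem:cut}
Let $a<b$. For every split pure state $\ph$ there is a partial isometry $W_\ph:H_{[a,b)}\to\cR_a\otimes\cL_b$ such that
\begin{equation*}
\|W_\ph\Omega_\ph-\Omega_\ph\otimes\Omega_\ph\|^2\leq\delta_\ph(a,b),
\qquad
\|\Omega_\ph-W_\ph^*(\Omega_\ph\otimes\Omega_\ph)\|^2\leq\delta_\ph(a,b),
\end{equation*}
and such that $W_{g\ph}\,u_{[a,b)}(g)=(r_a(g)\otimes l_b(g))\,W_\ph$ for all $g\in G$.
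\end{lemma}

\begin{proof}
Let $X_\ph:H_{[a,b)}\to\cR_a\otimes\cL_b$ be the partial trace of $|\Omega_\ph\otimes\Omega_\ph\rangle\langle\Omega_\ph|$ over $\cL_a\otimes\cR_b$, and let $X_\ph=W_\ph|X_\ph|$ be its polar decomposition. The two vectors purify $D:=D_{a,b}$ and $D':=\lambda_a\otimes\rho_b$. Therefore,
\begin{equation*}
\langle W_\ph\Omega_\ph,\Omega_\ph\otimes\Omega_\ph\rangle=\|X_\ph\|_1=\|D^{1/2}D'^{1/2}\|_1\geq\Tr(D^{1/2}D'^{1/2})\geq1-\tfrac12\delta_\ph(a,b).
\end{equation*}
The last step is the Powers-St{\o}rmer inequality $\|D^{1/2}-D'^{1/2}\|_2^2\leq\|D-D'\|_1$, see \cite{PS70}. Since $W_\ph$ is a contraction, both estimates follow.

By \eqref{eq:lr}, the operators $U(g)$ and $U(g)\otimes U(g)$ both act on $\cL_a\otimes\cR_b$ by $l_a(g)\otimes r_b(g)$. This factor drops out of the partial trace, so that $X_{g\ph}\,u_{[a,b)}(g)=(r_a(g)\otimes l_b(g))X_\ph$. The last claim now follows from the uniqueness of the polar decomposition.
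\end{proof}

\section{The vacua of a periodic state}
\label{sec:vacua}

In this section we isolate the part of a periodic state that is visible to the order parameters.

\subsection{A criterion for minimal projections}

The following criterion will be used here and again in \cref{sec:converse}.

\begin{lemma}
\label{lem:minimal}
Let $\pi$ be a representation of a unital C$^*$-algebra $\cC$ on a separable Hilbert space, and let $N:=\pi(\cC)''$. Suppose that there are a vector $\eta\neq0$ and positive functionals $f_1$ on $\cC$ and $f_2$ on $N'$ such that
\begin{equation}
\label{eq:dominated}
\Big\|\sum_i\pi(x_i)y_i\eta\Big\|^2\leq\sum_{i,j}f_1(x_i^*x_j)f_2(y_i^*y_j)
\end{equation}
for all finite families $x_i\in\cC$ and $y_i\in N'$. Then $N$ has a minimal projection.
\end{lemma}

\begin{proof}
Let $\pi_1,\pi_2$ be the GNS representations of $f_1,f_2$, with cyclic vectors $\xi_1,\xi_2$. By \eqref{eq:dominated}, the assignment $\pi_1(x)\xi_1\otimes\pi_2(y)\xi_2\mapsto\pi(x)y\eta$ extends to a non-zero bounded intertwiner. Its polar decomposition identifies a non-zero subrepresentation of $x\otimes y\mapsto\pi(x)y$ with a subrepresentation of $\pi_1\otimes\pi_2$. The projection onto the former commutes with $N$ and $N'$. It is therefore central in $N$, and we may assume that it is $1$.

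We thus have a normal representation of $\pi_1(\cC)''\vn\pi_2(N')''$ that maps the two tensor factors onto $N$ and $N'$. The kernels of these two surjections are central summands. After discarding them, we obtain a normal representation $m$ of $N\vn N'$ with $m(x\otimes y)=xy$.

Let $Z$ be the centre of $N$, let $\mu$ be a faithful normal state on $Z$, and let $e\neq0$ be the support of the restriction of $m$ to $Z\vn Z$. For projections $z_1,\dots,z_k\in Z$ with sum $1$ we have $m(\sum z_i\otimes z_i)=1$. Hence $e\leq\sum z_i\otimes z_i$, and
\begin{equation*}
0<(\mu\otimes\mu)(e)\leq\max_i\mu(z_i).
\end{equation*}
If $Z$ had no minimal projection, the right hand side could be made arbitrarily small. So we may cut down once more and assume that $N$ is a factor. Then $N\vn N'$ is a factor, and $m$ is an isomorphism onto the algebra of all bounded operators. A tensor product of von Neumann algebras is of type I only if both factors are \cite[Theorem V.2.30]{Ta79}. Thus, $N$ is a factor of type I.
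\end{proof}

\subsection{The decomposition into vacua}

For a state $\omega$ we put $M:=\pi_\omega(\cB)''$, $M_L:=\pi_\omega(\cB_{<0})''$ and $M_R:=\pi_\omega(\cB_{\geq0})''$. Let $z_L$ and $z_R$ be the suprema of the minimal projections of $M_L$ and $M_R$, respectively. They are central in $M_L$ and $M_R$, and hence in $M$. Moving the cut changes $M_L$ and $M_R$ by a tensor factor that is a matrix algebra, so that $z_L$ and $z_R$ do not depend on the position of the cut. We also recall that $\Omega_\omega$ is separating for the centre of $M$.

Matsui proved that a pure state with bounded entanglement entropy is split \cite{Mat13}. We need a version for mixed states that involves only the largest eigenvalue.

\begin{lemma}
\label{lem:norm}
For a periodic state $\omega$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\|D_I(\omega)\|$ does not tend to zero as $|I|\to\infty$.
\item $z_R\neq0$.
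\item $z_L\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to compare (a) and (b). We suppress $\pi_\omega$ and write $\Omega=\Omega_\omega$.

Suppose (a). By periodicity there are $a\in\Z$, $\theta>0$, a sequence $b_m\to\infty$ and rank one projections $P_m\in\cB_{[a,b_m)}$ with $\omega(P_m)\geq\theta$. Let $N:=\pi_\omega(\cB_{\geq a})''$. For local $x\in\cB_{\geq a}$, for $y\in N'$ and for large $m$ we have
\begin{equation*}
\langle P_m\Omega,xyP_m\Omega\rangle=\Tr(P_mx)\,\langle P_m\Omega,yP_m\Omega\rangle ,
\end{equation*}
where the trace is taken on $H_{[a,b_m)}$. Along a free ultrafilter the two factors on the right converge to positive functionals $f_1(x)$ and $f_2(y)$, and $P_m\Omega$ converges weakly to a vector $\eta$ with $\langle\Omega,\eta\rangle\geq\theta$. Since the norm is weakly lower semi-continuous, \eqref{eq:dominated} holds for local $x_i$, and by continuity for all $x_i\in\cB_{\geq a}$. Now \cref{lem:minimal} gives (b).

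Suppose (b), and write $M_Rz_R=\bigoplus_k\B(K_k)$. On this algebra the vector functional of $\Omega$ is given by a trace class operator, with eigenvalues $d_1\geq d_2\geq\dots$ and $d_1>0$. An eigenvector for $d_1$ in one of the $K_k$ defines a pure state $f$ with $\omega\geq d_1f$ on $\cB_{\geq0}$. Let $n>0$ be a multiple of the period, and let $s_1\geq s_2\geq\dots$ be the eigenvalues of $D_{[0,n)}(f)$. By the Schmidt decomposition, the restriction of $f$ to $\cB_{\geq n}$ is $\sum_is_if_i$, where the $f_i$ are given by orthonormal vectors in one irreducible representation. Translating back, we get
\begin{equation*}
\omega\geq d_1\sum_is_i\,f_i\circ\tau^n\quad\text{on }\cB_{\geq0}.
\end{equation*}
The translated irreducible representation is therefore one of the $K_k$, and the min-max principle gives $d_1s_i\leq d_i$ for all $i$. We choose $j$ with $\sum_{i>j}d_i\leq d_1/2$. Then $s_1+\dots+s_j\geq\frac12$, and so
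\begin{equation*}
\|D_{[0,n)}(\omega)\|\geq d_1s_1\geq\frac{d_1}{2j}.
\end{equation*}
Since $j$ does not depend on $n$, this proves (a).
\end{proof}

For a non-zero central projection $z\in M$ we write $\omega_z$ for the state of the normalized vector $z\Omega_\omega$. Its GNS representation is $z\cH_\omega$.

\begin{definition}
A \emph{vacuum} of a periodic state $\omega$ is a state $\ph=\omega_z$, where $z$ is a non-zero central projection of $M$ such that $M_Lz$ and $M_Rz$ are factors of type I. Its \emph{weight} is $p_\ph:=\|z\Omega_\omega\|^2$.
\end{definition}

A periodic pure state is its own unique vacuum if it is split, and it has no vacuum otherwise.

\begin{proposition}
\label{prop:vacua}
The vacua of a periodic state $\omega$ form a countable set of periodic split pure states, and
\begin{equation*}
\omega=\sum_\ph p_\ph\,\ph+p_\infty\,\omega_\infty ,
\end{equation*}
where either $p_\infty=0$, or $\omega_\infty$ is a periodic state with $\|D_I(\omega_\infty)\|\to0$ as $|I|\to\infty$. If $\omega$ is ergodic and $z_R\neq0$, then $p_\infty=0$.
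\end{proposition}

\begin{proof}
Let $\ell$ be a period. The automorphism $\tau^\ell$ extends to $M$, and it fixes $z_L$ and $z_R$ because these do not depend on the cut. If $z=z_R(1-z_L)$ were non-zero, then $\omega_z$ would be a periodic state satisfying (b) but not (c) of \cref{lem:norm}. The same argument applies with the two sides exchanged, and so $z_L=z_R$. If $z_R\neq1$, we let $\omega_\infty$ be the state belonging to $1-z_R$, and \cref{lem:norm} shows that its density matrices tend to zero. For an ergodic state, with $\ell$ as in the definition, the invariant central projection $z_R$ is $0$ or $1$.

Consider the non-zero products $z$ of a minimal central projection of $M_Lz_L$ with one of $M_Rz_R$. They sum up to $z_R$. For each of them $M_Lz$ and $M_Rz$ are commuting factors of type I, so that $Mz\cong\B(K)$ for some Hilbert space $K$. These $z$ are precisely the projections that define vacua. They are permuted by $\tau^\ell$ with their weights preserved. Hence each orbit is finite, and $\omega_z$ is invariant under some $\tau^m$.

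It remains to see that $\omega_z$ is pure. The automorphism $\tau^m$ of $\B(K)$ is implemented by a unitary that commutes with the density matrix of $\omega_z$. This unitary preserves a finite-dimensional eigenspace and so has an eigenvector, which defines a $\tau^m$-invariant pure state $\ph$. For local $x$, any weak limit point of the sequence $\tau^{km}(x)$ in $\B(K)$ is central and thus a scalar. Evaluating it in the two invariant normal states gives $\omega_z(x)=\ph(x)$.
\end{proof}

\section{Multi-invariants of spin chains}
\label{sec:multi}

We first recall the description of surfaces by coloured graphs used in \cite{DGP26,DGPR26}, and extend it to anti-unitary symmetries. Then we compute the associated multi-invariants.

\subsection{Replica graphs}

Consider a finite connected graph without loops, possibly with multiple edges, whose edges carry colours $A$, $B$, $C$ such that every vertex meets exactly one edge of each colour. A \emph{face} $f$ is a cycle in which two colours alternate; we denote its length by $2n_f$.

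\begin{definition}
A \emph{replica graph} $\Gamma$ is such a graph, with vertex set $V$ and $|V|\geq4$, together with a sign $\eps_v$ for each vertex and a label $g_e\in G$ for each oriented edge, subject to the following conditions:
\begin{enumerate}[(i)]
\item Reversing an edge inverts its label, and all $C$-edges have label $1$.
\item The label $g_e$ is anti-unitary if and only if the two ends of $e$ have the same sign.
\item The ordered product of the labels around each face is $1$.
\end{enumerate}
\end{definition}

Attaching a disc to each face produces a closed surface $\Sigma$. In the dual triangulation each vertex of $\Gamma$ becomes a triangle with sides $A,B,C$, which we orient by $\eps_v$ times this cyclic order. The labels define a flat $G$-bundle $P$ over $\Sigma$, and by (ii) the double cover $w(P)$ is the orientation cover. Every closed connected surface with such a bundle arises from a replica graph: one takes the barycentric subdivision of a triangulation, and trivializes $P$ over each pair of triangles that share a $C$-side.

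For a vector or a complex number $x$ we write $x^+:=x$ and $x^-:=\bar x$, where the conjugate of a vector lies in the conjugate Hilbert space. Suppose that at each vertex we are given a vector $\psi_v$ in a tensor product of three Hilbert spaces, one for each adjacent edge; we call these its \emph{legs}. Suppose further that for each edge $e:v\to v'$ we are given an operator $u_e$ between the corresponding legs, which is unitary or anti-unitary according to $g_e$. Then
\begin{equation}
\label{eq:pairing}
(x^{\eps_v},y^{\eps_{v'}})\mapsto\langle u_ex,y\rangle^{\eps_{v'}}
\end{equation}
is a bilinear pairing, and the reversed edge with the operator $u_e^{-1}$ gives the same pairing. We write $\langle\Gamma;\psi\rangle\in\C$ for the contraction of $\bigotimes_v\psi_v^{\eps_v}$ with all these pairings. The proof of the next lemma shows that this makes sense for infinite-dimensional legs, too.

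\begin{lemma}
\label{lem:contraction}
We have $|\langle\Gamma;\psi\rangle|\leq\prod_v\|\psi_v\|$. If all $\psi_v$ are unit vectors and $v_0$ is any vertex, then $|\langle\Gamma;\psi\rangle|^2$ is at most the largest operator norm of the three one-leg density matrices of $\psi_{v_0}$.
\end{lemma}

\begin{proof}
We order the vertices, and regard $\psi_v^{\eps_v}$ as a Hilbert-Schmidt operator from the legs that lead to earlier vertices to the legs that lead to later ones. The contraction is the composite of these operators, tensored with identities, and their operator norms are at most $\|\psi_v\|$. Since $\Gamma$ is connected and $|V|\geq4$, the vertex $v_0$ has two distinct neighbours. We place one before and one after $v_0$. Then the operator at $v_0$ separates one leg from the other two, and its squared norm is the norm of the density matrix of that leg.
\end{proof}

\begin{definition}
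Let $\omega$ be a state and $a<b<c$. Let $\psi\in H_{[a,b)}\otimes H_{[b,c)}\otimes K$ be a purification of $D_{[a,c)}(\omega)$, whose three legs we colour $A,B,C$. The \emph{multi-invariant} $Z_\Gamma(\omega;a,b,c)$ is the contraction with $\psi_v=\psi$ at all vertices, and with $u_e$ equal to $u_{[a,b)}(g_e)$, $u_{[b,c)}(g_e)$ or the identity, according to the colour of $e$.
\end{definition}

Each $C$-edge contracts $\psi$ with $\bar\psi$ to a copy of $D_{[a,c)}(\omega)$, so that the choice of the purification is irrelevant. If all signs alternate, $Z_\Gamma$ is the multi-invariant of \cite{DGPR26}.

\begin{example}
\label{ex:RP2}
Let $T\in G$ be anti-unitary with $T^2=1$. We take four vertices $1^\pm,2^\pm$ with the indicated signs, the $C$-edges $1^+1^-$ and $2^+2^-$, the $B$-edges $1^+2^-$ and $2^+1^-$ with label $1$, and the $A$-edges $1^+\to2^+$ and $1^-\to2^-$ with label $T$. There are three faces of length four, and $\Sigma=\RP^2$. For $D=D_{[a,c)}(\omega)$ we get
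\begin{equation*}
Z_\Gamma(\omega;a,b,c)=\Tr(D\,D^{T_A}),
\end{equation*}
where $T_A$ is the partial transpose on $H_{[a,b)}$ in an orthonormal basis fixed by $T$. This is the partial time reversal of \cite{PT12}, in the form given in \cite{SR17,SSR17}.
\end{example}

\subsection{Sections and their phases}

A \emph{section} of $\Gamma$ is a family $\ph=(\ph_v)$ of split pure states with $g_e\ph_v=\ph_{v'}$ for every edge $e:v\to v'$. It is determined by its value at one vertex $v_0$, and it defines a reduction $P_\ph$ of $P$ to the stabilizer of $\ph_{v_0}$. The numbers $t_n$ and $\delta$ are the same for all $\ph_v$, and we denote them by $t_n(\ph,a)$ and $\delta_\ph(a,b)$.

For each edge we choose the operators $l(g_e)$ and $r(g_e)$ of \cref{sec:symmetries}, such that reversing the edge inverts them and such that they are identities on $C$-edges. We write the types of faces as $CA$, $AB$ and $BC$. For each face $f$ we choose a vertex $v_f$ on it, and go around $f$ starting along the edge at $v_f$ that has the second of the two colours. By (iii) and irreducibility, the product of the $r(g_e)$ along this path is a scalar $h_f\in\U(1)$. We put
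\begin{equation*}
\Phi(\Gamma,\ph):=\prod_fh_f^{\eps_{v_f}}.
\end{equation*}
The numbers $h_f$ form the usual cellular cocycle that obstructs a lift of $P_\ph$ to the extension of the stabilizer by $\U(1)$ defined by $r$. Thus, $\Phi$ does not depend on the choices, and
\begin{equation}
\label{eq:DW}
\Phi(\Gamma,\ph)=\langle\upsilon_{\ph_{v_0}},[\Sigma,P_\ph]\rangle
\end{equation}
is the evaluation of the pullback of the index on the twisted fundamental class of $\Sigma$. We fix the sign convention for this class by \eqref{eq:DW}. The right hand side is the partition function of the invertible field theory associated to the index; see, e.g., \cite{KT17}.

Given $a<b<c$, we let $a_f$ be $a$, $b$ or $c$ if $f$ is of type $CA$, $AB$ or $BC$, respectively. The idea of the following proof is to replace the state by a product of three bipartite states. Such products are called triangle states in \cite{ZSSMZ21}, where they are used to describe gapped chains without symmetry. We do not assume periodicity here.

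\begin{proposition}
\label{prop:section}
Let $\ph$ be a section, and let $\psi_v:=\Omega_{\ph_v}$, with legs $H_{[a,b)}$, $H_{[b,c)}$ and $\cL_a\otimes\cR_c$. Then,
\begin{equation*}
\Big|\langle\Gamma;\psi\rangle-\Phi(\Gamma,\ph)\prod_ft_{n_f}(\ph,a_f)\Big|\leq|V|\Big(\delta_\ph(a,b)^{1/2}+\delta_\ph(b,c)^{1/2}\Big).
\end{equation*}
\end{proposition}

\begin{proof}
We abbreviate $\Omega_v:=\Omega_{\ph_v}$ and $W_v:=W_{\ph_v}$, for the interval $[a,b)$. Let $e:v\to v'$ be an $A$-edge. We replace $\Omega_v$ by $W_v^*(\Omega_v\otimes\Omega_v)$. By the equivariance in \cref{lem:cut},
\begin{equation*}
\langle u_{[a,b)}(g_e)W_v^*x,y\rangle=\langle(r_a(g_e)\otimes l_b(g_e))x,W_{v'}y\rangle ,
\end{equation*}
so that we can move the partial isometry to the other end of $e$. There we replace $W_{v'}\Omega_{v'}$ by $\Omega_{v'}\otimes\Omega_{v'}$. We do this for all $A$-edges. All vectors involved have norm at most one, so by \cref{lem:cut,lem:contraction} the total error is at most $|V|\delta_\ph(a,b)^{1/2}$. The $B$-leg now belongs to the second copy of $\Omega_v$. We apply the same procedure to that copy and to the $B$-edges, with an error of at most $|V|\delta_\ph(b,c)^{1/2}$.

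We are left with the contraction of the vectors
\begin{equation*}
\Omega_v\otimes\Omega_v\otimes\Omega_v\in(\cL_a\otimes\cR_a)\otimes(\cL_b\otimes\cR_b)\otimes(\cL_c\otimes\cR_c),
\end{equation*}
where the $A$-edges act by $r_a\otimes l_b$, the $B$-edges by $r_b\otimes l_c$, and the $C$-edges by the identity of $\cR_c\otimes\cL_a$. This is a product over the faces. The factor of $f$ is a cyclic contraction of the vectors $\Omega_v\in\cL_{a_f}\otimes\cR_{a_f}$, in which the edges of the first colour pair the left legs and those of the second colour pair the right legs.

A contraction is unchanged if we apply unitaries to the legs at one vertex and modify the adjacent $u_e$ accordingly. By \eqref{eq:pairing} the same is true for anti-unitaries, provided that we reverse the sign of the vertex. Since $l(g_e)\otimes r(g_e)$ maps $\Omega_v$ to $\Omega_{v'}$, we can in this way transport all vectors of $f$ back to $v_f$, along the chosen path. Afterwards all vectors are equal to $\Omega_{v_f}$, the signs alternate, and every edge but the last acts by the identity. The last edge ends at $v_f$ and acts on the left legs by the product of the $l(g_e)$ around $f$. This product is $h_f^{-1}$, because the product of the $U(g_e)$ is the identity; by \eqref{eq:lr} and (iii) it does not depend on the cut. According to \eqref{eq:pairing} it contributes the factor $h_f^{\eps_{v_f}}$. The remaining contraction is $\Tr(\rho_{a_f}^{n_f})$.
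\end{proof}

\subsection{The limit of long intervals}

We can now prove our main result about spin chains. The state is not assumed to be pure, split or symmetric.

\begin{theorem}
\label{thm:multi}
Let $\omega$ be a periodic state and let $\Gamma$ be a replica graph. Then, as $b-a\to\infty$ and $c-b\to\infty$,
\begin{equation*}
Z_\Gamma(\omega;a,b,c)-\sum_\ph\Phi(\Gamma,\ph)\prod_vp_{\ph_v}^{1/2}\prod_ft_{n_f}(\ph,a_f)\longrightarrow0,
\end{equation*}
where the sum is over all sections whose values are vacua of $\omega$. In particular:
\begin{enumerate}[(a)]
\item If $\omega$ is pure, split and $G$-invariant, then $\liminf|Z_\Gamma|>0$ and $Z_\Gamma/|Z_\Gamma|\to\langle\upsilon_\omega,[\Sigma,P]\rangle$.
\item If $\omega$ is pure and not split, then $Z_\Gamma\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cref{prop:vacua} we may use the purification
\begin{equation*}
\psi=\bigoplus_\ph p_\ph^{1/2}\,\Omega_\ph\;\oplus\;p_\infty^{1/2}\,\Omega_{\omega_\infty},
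\end{equation*}
whose $C$-leg is the direct sum of the $C$-legs of the summands. Let $J$ be a finite set of vacua, and let $\theta$ be the total weight of the remaining ones. Omitting these from $\psi$ changes $Z_\Gamma$ by at most $|V|\theta^{1/2}$, by \cref{lem:contraction}. A section has the same value at both ends of a $C$-edge, so its term in the sum is bounded by $p_{\ph_v}$ for any $v$. Since it is determined by $\ph_v$, the sum converges absolutely, and the sections with a value outside of $J$ contribute at most $|V|\theta$. These bounds are uniform in $a,b,c$, so that it suffices to treat the truncated expressions.

We expand the truncated contraction into finitely many terms, one for each map $V\to J\cup\{\omega_\infty\}$. A term vanishes if the map takes different values at the ends of a $C$-edge. If it takes the value $\omega_\infty$, then it tends to zero by \cref{lem:contraction}. Indeed, the one-leg density matrices of $\Omega_{\omega_\infty}$ have the norms $\|D_I(\omega_\infty)\|$ for $I=[a,b)$, $[b,c)$ and $[a,c)$.

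Next, suppose that $g_e\ph_v\neq\ph_{v'}$ for an edge $e:v\to v'$ of colour $A$ or $B$, with interval $I$. \Cref{lem:separate} provides projections $Q_I$ with $\ph_{v'}(Q_I)\to1$ and $(g_e\ph_v)(Q_I)\to0$. We replace $\Omega_{\ph_{v'}}$ by $Q_I\Omega_{\ph_{v'}}$ and move $Q_I$ across $e$. The vector at $v$ then has squared norm $(g_e\ph_v)(Q_I)$, and the term tends to zero.

The remaining terms belong to sections, and are computed by \cref{prop:section,lem:delta}. For (a) we use \eqref{eq:DW} and the fact that $t_n(\omega,a)$ is positive and periodic in $a$. In case (b) there are no vacua.
\end{proof}

\begin{remark}
In case (a), and if all labels are unitary, the theorem shows that the ratio of $Z_\Gamma$ and the same multi-invariant with trivial labels converges to the partition function. This is the signal considered in \cite{DGPR26}, with the third region being infinite. For \cref{ex:RP2} the limiting phase is $r(T)^2=\pm1$, which is the index of \cite{Og20}. If $\omega$ is the uniform mixture of a finite $G$-orbit of periodic split pure states, then all sections have the same positive factor, and what remains is $\sum_\ph\Phi(\Gamma,\ph)$. This is the partition function of the equivariant field theory with spontaneously broken symmetry; compare \cite{KTY17}.
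\end{remark}

\section{Partial reflections of spin chains}
\label{sec:reflection}

We fix a unitary $s$ on $H$ with $s^2=1$. For an interval $I$ of even length $2n$, the partial reflection is the self-adjoint unitary
\begin{equation*}
S_I:H_I\to H_I\;,\;v_1\otimes\dots\otimes v_{2n}\mapsto sv_{2n}\otimes\dots\otimes sv_1 .
\end{equation*}
We put $I_n:=[-n,n)$, and let $\vartheta$ be the automorphism of $\cB$ that is given on $\cB_{I_n}$ by conjugation with $S_{I_n}$.

\subsection{Reflection of a split state}

Let $\ph$ be a split pure state with $\ph\circ\vartheta=\ph$. The representation of $\cB_{<0}$ on $\cL_0$ is then equivalent to the composite of $\vartheta$ with the representation on $\cR_0$, and so we may identify $\cH_\ph=\cR_0\otimes\cR_0$. The flip $X$ of the two factors implements $\vartheta$. Hence $X\Omega_\ph=\sigma_\ph\Omega_\ph$ for a sign $\sigma_\ph$, which is the index of \cite{Og21}.

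\begin{proposition}
\label{prop:reflection}
We have $|\ph(S_{I_n})-\sigma_\ph\,t_2(\ph,n)|\leq\delta_\ph(-n,n)$ for all $n\geq1$.
\end{proposition}

\begin{proof}
According to $\cR_0=H_{[0,n)}\otimes\cR_n$, the flip is a product $X=X_{in}X_{out}$ of the flips of $H_{[0,n)}\otimes H_{[0,n)}$ and of $\cR_n\otimes\cR_n$. The operators $X_{in}$ and $S_{I_n}$ induce the same automorphism of the matrix algebra $\cB_{I_n}$, and both have trace $(\dim H)^n$. Hence they are equal, and
\begin{equation*}
\ph(S_{I_n})=\sigma_\ph\langle\Omega_\ph,X_{out}\Omega_\ph\rangle=\sigma_\ph\Tr(D_{-n,n}X_{out}).
\end{equation*}
Both marginals of $D_{-n,n}$ are $\rho_n$, and $\Tr((\rho_n\otimes\rho_n)X_{out})=\Tr(\rho_n^2)$.
\end{proof}

\begin{remark}
\Cref{prop:section,prop:reflection} also apply to inhomogeneous chains. Suppose that $\ph$ is split, that all $\rho_a$ have von Neumann entropy at most $E$, and that $|\ph(xy)-\ph(x)\ph(y)|\leq C(b-a)\|x\|\|y\|$ for $x\in\cB_{<a}$ and $y\in\cB_{\geq b}$, where the function $C$ tends to zero. We truncate the Schmidt decompositions, as in \cite{DB19}. The eigenvalues of $\lambda_a$ or $\rho_b$ beyond the $N$-th have total weight at most $E/\log N$. Compressing $D_{a,b}$ and $\lambda_a\otimes\rho_b$ to the first $N$ eigenvectors on both sides, and estimating the $N^4$ remaining matrix entries one by one, gives
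\begin{equation*}
\delta_\ph(a,b)\leq4(2E/\log N)^{1/2}+N^4C(b-a)\qquad(N\geq2).
\end{equation*}
Thus $\delta_\ph(a,b)\to0$ uniformly as $b-a\to\infty$. Since $t_n(\ph,a)\geq e^{-(n-1)E}$, the phases of the order parameters of a symmetric state converge in this setting, too.
\end{remark}

\subsection{Overlapping reflections}
\label{sec:converse}

A bound in the style of \cref{lem:contraction} is not available for partial reflections. For example, let $s=1$ and $\dim H\geq2$, and average the product states of the vectors $v\otimes v\otimes\cdots$ over the unit sphere of $H$. The result satisfies $\omega(S_I)=1$ for all $I$, although $\|D_I(\omega)\|\to0$. We therefore use a different argument, in which ergodicity is essential.

\begin{proposition}
\label{prop:converse}
Let $\omega$ be ergodic. If $\omega(S_{I_n})$ does not tend to zero, then $z_R\neq0$.
\end{proposition}

\begin{proof}
Let $\ell$ be as in \eqref{eq:ergodic}. By periodicity there are $a\in\Z$, $\theta>0$ and intervals $J_m=[a,b_m)$ of even length, with $b_m\to\infty$ and $|\omega(S_{J_m})|\geq\theta$. We put $N:=\pi_\omega(\cB_{\geq a})''$, and suppress $\pi_\omega$ from now on.

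We fix $K$ and $m$, and write $S_k:=S_{J_m+k\ell}$ for $0\leq k<K$. All $S_k$ have the same expectation value. Therefore,
\begin{equation*}
\theta^2\leq\Big\|\frac1K\sum_{k=0}^{K-1}S_k\Omega\Big\|^2=\operatorname{Re}\sum_{k=0}^{K-1}c_k\,\omega(S_0S_k),
\end{equation*}
where $c_0:=1/K$ and $c_k:=2(K-k)/K^2$ for $k\geq1$. The $c_k$ sum up to one and are bounded by $2/K$. So the vector
\begin{equation*}
\eta_{K,m}:=\sum_{k=0}^{K-1}c_k\,S_0S_k\Omega
\end{equation*}
lies in the unit ball, and $\operatorname{Re}\langle\Omega,\eta_{K,m}\rangle\geq\theta^2$.

The unitaries $S_0S_k$ lie in $\cB_{\geq a}$ and hence commute with $N'$. Let $x\in\cB_{\geq a}$ be local. If $m$ is large, then $S_0xS_0$ is supported near the right end of $J_m$, and thus inside $J_m+k\ell$. The second reflection brings it back, shifted by twice the distance of the centres:
\begin{equation*}
(S_0S_k)^*\,x\,(S_0S_k)=\tau^{2k\ell}(x).
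\end{equation*}
For $k\geq0$ we define a functional on the algebraic tensor product of $\cB_{\geq a}$ and $N'$ by
\begin{equation*}
\omega_k(x\otimes y):=\langle\Omega,\tau^{k\ell}(x)\,y\,\Omega\rangle .
\end{equation*}
It is positive, because $\tau^{k\ell}(\cB_{\geq a})$ commutes with $N'$. Let $Y=\sum_ix_i\otimes y_i$ with local $x_i$. By convexity of the squared norm we get, for large $m$,
\begin{equation*}
\Big\|\sum_ix_iy_i\,\eta_{K,m}\Big\|^2\leq\sum_{k=0}^{K-1}c_k\,\omega_{2k}(Y^*Y)\leq\frac2K\sum_{k=0}^{2K-1}\omega_k(Y^*Y).
\end{equation*}
The right hand side does not depend on $m$. By \eqref{eq:ergodic} it converges for $K\to\infty$ to
\begin{equation*}
4\sum_{i,j}\omega(x_i^*x_j)\,\langle\Omega,y_i^*y_j\Omega\rangle .
\end{equation*}
Let $\eta_K$ be a weak limit point of the $\eta_{K,m}$, and let $\eta$ be a weak limit point of the $\eta_K$. Then $\operatorname{Re}\langle\Omega,\eta\rangle\geq\theta^2$, and by lower semi-continuity $\eta$ satisfies \eqref{eq:dominated} with $f_1=4\omega$ and $f_2=\langle\Omega,\cdot\,\Omega\rangle$. \Cref{lem:minimal} completes the proof.
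\end{proof}

\begin{theorem}
\label{thm:reflection}
Let $\omega$ be an ergodic state. Then, as $n\to\infty$,
\begin{equation*}
\omega(S_{I_n})-\sum_\ph p_\ph\,\sigma_\ph\,t_2(\ph,n)\longrightarrow0,
\end{equation*}
where the sum is over the $\vartheta$-invariant vacua of $\omega$. In particular, if $\omega$ is pure, then $\omega(S_{I_n})\to0$ unless $\omega$ is split and $\vartheta$-invariant.
\end{theorem}

\begin{proof}
If $z_R=0$, there are no vacua, and the claim is \cref{prop:converse}. Otherwise $\omega=\sum_\ph p_\ph\ph$ by \cref{prop:vacua}, and by dominated convergence we may consider one vacuum at a time. The invariant vacua are covered by \cref{prop:reflection,lem:delta}. If $\ph\circ\vartheta\neq\ph$, we apply \cref{lem:separate} to these two states, and obtain
\begin{equation*}
|\ph(S_{I_n})|\leq\ph(1-Q_{I_n})^{1/2}+\ph(\vartheta(Q_{I_n}))^{1/2}\longrightarrow0.\qedhere
\end{equation*}
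\end{proof}

\section{Fermion chains}
\label{sec:fermions}

In this section we deduce the results about fermions from \cref{thm:multi,thm:reflection}. A pure state of a fermion chain may correspond to a mixed state of the spin chain, and this is the origin of the primitive eighth roots of unity.

\subsection{Passage to a spin chain}

Let $d\geq1$, let $H$ be the exterior algebra of $\C^d$, and let $F$ be its parity operator. Let $\cA$ be the algebra of canonical anti-commutation relations over $\ell^2(\Z)\otimes\C^d$. By ordering the sites from left to right we identify the Fock space of an interval $I$ with $H_I$, and thus $\cA_I$ with $\cB_I$. On even operators these identifications are compatible with inclusions of intervals. This gives the Jordan-Wigner isomorphism $\cA^0\cong\cB^0$ between the even subalgebras.

Throughout this section, $\omega$ is a translation invariant, even, pure state on $\cA$. It is called \emph{split} if $\pi_\omega(\cA_{\geq0})''$ is of type I. Again, gapped ground states of even interactions are split \cite{Mat13,Mat20,BO21}. We write $\hat\omega$ for the parity invariant state on $\cB$ that agrees with $\omega$ on the even subalgebra. It has the same density matrices as $\omega$. The following lemma is proved in \cref{app:JW}.

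\begin{lemma}
\label{lem:JW}
There is a pure state $\ph$ on $\cB$ with $\hat\omega=\frac12(\ph+F\ph)$. The states $\ph$ and $F\ph$ are equal or inequivalent, and they are the only pure states dominated by a multiple of $\hat\omega$. Moreover, $\ph$ is split if and only if $\omega$ is split.
\end{lemma}

We fix $\ph$, and put $\kappa:=0$ if $F\ph=\ph$ and $\kappa:=1$ otherwise. Translation maps $\ph$ to $\ph$ or to $F\ph$. Thus $\ph$ is periodic, and in the split case the positive numbers
\begin{equation*}
m_n(\omega):=2^{\kappa(1-n)/2}\,t_n(\ph,a)
\end{equation*}
do not depend on $a$. The prefactor accounts for a Majorana mode at the cut.

\subsection{Pin structures}

We assume that $G$ contains a central element of order two that acts as $F$, which we denote by the same letter, and that $\hat\omega$ is $G$-invariant. If $\omega$ is split, we define a homomorphism $\alpha:G\to\Z_2$ by
\begin{align*}
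r(g)r(F)&=(-1)^{\alpha(g)}r(F)r(g)&&\text{if }\kappa=0,\\
g\ph&=F^{\alpha(g)}\ph&&\text{if }\kappa=1,
\end{align*}
where in the first case we normalize $r(F)^2=1$. The triple $(\kappa,\alpha,\upsilon_\ph)$ consists of the data by which Fidkowski and Kitaev label fermionic phases \cite{FK11}; see \cite{BO21} for a treatment in terms of graded von Neumann algebras.

Let $\Gamma$ be a replica graph with surface $\Sigma$ and bundle $P$, and write $H_1:=H_1(\Sigma,\Z_2)$. Pin$^-$ structures on $\Sigma$ correspond to maps $q:H_1\to\Z_4$ with $q(x+y)=q(x)+q(y)+2\,x\cdot y$, and the Arf-Brown-Kervaire invariant
\begin{equation*}
\ABK(q):=|H_1|^{-1/2}\sum_{x\in H_1}i^{q(x)}
\end{equation*}
is an eighth root of unity and a bordism invariant \cite{Br72,KT90}.

We expand $Z_\Gamma(\hat\omega;a,b,c)$ according to the parity carried by each edge of colour $A$ or $B$. The density matrix is even. So in each non-zero term there is a unique set of $C$-edges that completes the odd edges to a cycle modulo two. We write $Z_{\Gamma,x}$ for the sum of the terms in which this cycle has class $x\in H_1$.

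\begin{definition}
The \emph{fermionic multi-invariant} of $\omega$ is
\begin{equation*}
Z_{\Gamma,q}(\omega;a,b,c):=\sum_{x\in H_1}i^{q(x)}Z_{\Gamma,x}.
\end{equation*}
\end{definition}

Weighting fermion lines by a quadratic form is the usual fermionization rule; see \cite{GK16}. We will see in \cref{sec:Z8} that for $\RP^2$ it reproduces the definition of \cite{SSR17}.

Suppose that $\omega$ is split. Let $\alpha(P)\in H^1(\Sigma,\Z_2)$ be the class of the cocycle $e\mapsto\alpha(g_e)$, and let $x_P\in H_1$ be its Poincar\'e dual. If $\kappa=1$, let $P_0$ be the $G_\ph$-bundle with the labels $g_eF^{\alpha(g_e)}$. We define
\begin{equation*}
\cZ_\omega(\Sigma,P,q):=
\begin{cases}
i^{q(x_P)}\,\langle\upsilon_\ph,[\Sigma,P]\rangle&\text{if }\kappa=0,\\
\ABK(q+2\alpha(P))\,\langle\upsilon_\ph,[\Sigma,P_0]\rangle&\text{if }\kappa=1.
\end{cases}
\end{equation*}
Completing the square gives $\ABK(q+2\alpha(P))=i^{-q(x_P)}\ABK(q)$. Hence $\cZ_\omega$ is a bordism invariant of $(\Sigma,P,q)$ in both cases, as required in \cite{KTTW15}.

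\begin{theorem}
\label{thm:pin}
As $b-a\to\infty$ and $c-b\to\infty$, we have
\begin{equation*}
Z_{\Gamma,q}(\omega;a,b,c)\longrightarrow
\begin{cases}
\cZ_\omega(\Sigma,P,q)\prod_fm_{n_f}(\omega)&\text{if $\omega$ is split,}\\
0&\text{otherwise.}
\end{cases}
\end{equation*}
\end{theorem}

\begin{proof}
Since the $C$-edges are pairwise disjoint, every class in $H^1(\Sigma,\Z_2)$ is represented by a cellular cocycle $\gamma$ that vanishes on them. Let $\Gamma_\gamma$ be the replica graph with the labels $g_eF^{\gamma(e)}$, and let $P_\gamma$ be its bundle. We have $Z_{\Gamma_\gamma}(\hat\omega)=\sum_x(-1)^{\gamma(x)}Z_{\Gamma,x}$. Fourier inversion gives
\begin{equation}
\label{eq:fourier}
Z_{\Gamma,q}(\omega)=|H_1|^{-1}\sum_{[\gamma]}\sum_{x\in H_1}i^{q(x)}(-1)^{\gamma(x)}Z_{\Gamma_\gamma}(\hat\omega),
\end{equation}
and we apply \cref{thm:multi} to each term. If $\omega$ is not split, then $\hat\omega$ has no vacua by \cref{lem:JW}, and the limit is zero.

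Let $\omega$ be split with $\kappa=0$, so that $\ph$ is the only vacuum. For $g,h\in G$ and $j,k\in\Z_2$ we have
\begin{equation*}
r(g)r(F)^j\,r(h)r(F)^k=(-1)^{j\alpha(h)}\,r(g)r(h)\,r(F)^{j+k}.
\end{equation*}
Thus, the pullback of $\upsilon_\ph$ along $(g,j)\mapsto gF^j$ is the product of $\upsilon_\ph$ with the sign given by the cup product of $j$ and $\alpha$. Evaluating on $\Sigma$, we find
\begin{equation*}
\langle\upsilon_\ph,[\Sigma,P_\gamma]\rangle=(-1)^{\gamma(x_P)}\langle\upsilon_\ph,[\Sigma,P]\rangle .
\end{equation*}
In the limit, the sum over $[\gamma]$ in \eqref{eq:fourier} therefore selects $x=x_P$. This gives the claim.

Let $\omega$ be split with $\kappa=1$. The vacua are $\ph$ and $F\ph$, both of weight $\frac12$, and the label $g_eF^{\gamma(e)}$ exchanges them if and only if $\alpha(g_e)+\gamma(e)=1$. So $\Gamma_\gamma$ has sections with values in the vacua only if $[\gamma]=\alpha(P)$. For this class we choose $\gamma(e)=\alpha(g_e)$. Then the bundle is $P_0$, and the sections are the two constant ones. They have the same phase and the same $t_n$, because $F$ is unitary and central. Hence \eqref{eq:fourier} converges to
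\begin{equation*}
|H_1|^{-1/2}\,2^{1-|V|/2}\,\ABK(q+2\alpha(P))\,\langle\upsilon_\ph,[\Sigma,P_0]\rangle\prod_ft_{n_f}(\ph,0).
\end{equation*}
If $\Gamma$ has $N$ faces, then $\Sigma$ has Euler characteristic $N-|V|/2$, so that $|H_1|=2^{2-N+|V|/2}$. Further, $\sum_fn_f$ is the number $3|V|/2$ of edges. The power of two in front is thus $2^{N/2-3|V|/4}=\prod_f2^{(1-n_f)/2}$.
\end{proof}

\begin{remark}
The limits in \cref{thm:pin} determine $(\kappa,\alpha,\upsilon_\ph)$. The torus with the trivial bundle and the non-bounding spin structure gives $(-1)^\kappa$. The dependence on $q$ then gives $\alpha(P)$ for all $P$, and every $g\in G$ occurs as a holonomy on the torus or the Klein bottle. Finally, $H^2(G_\ph,\U(1)_w)$ is the character group of $H_2(G_\ph,\Z_w)$, and the latter is generated by surfaces. For bosons and unitary symmetries this last step is discussed in \cite{DGPR26}.
\end{remark}

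\subsection{The two invariants of order eight}
\label{sec:Z8}

Let $T\in G$ be anti-unitary with $T^2=1$, and let $\Gamma$ be the graph of \cref{ex:RP2}. We decompose $D=D_{[a,c)}(\hat\omega)$ into the parts $D_0$ and $D_1$ that commute and anti-commute with the parity of $[a,b)$, and take transposes in a homogeneous basis fixed by $T$. Written in the occupation number basis, the fermionic partial time reversal of \cite{SSR17,SSR17b} differs from the ordinary partial transpose by a factor $\pm i$ on $D_1$. The sign is a convention; we choose $+$, and obtain the order parameter
\begin{equation*}
Z_T(\omega;a,b,c):=\Tr\big(D\,(D_0^{T_A}+iD_1^{T_A})\big).
\end{equation*}

\begin{theorem}
\label{thm:timereversal}
As $b-a\to\infty$ and $c-b\to\infty$, the partial time reversal $Z_T(\omega;a,b,c)$ converges to zero if $\omega$ is not split. If $\omega$ is split, it converges to $\zeta\,m_2(\omega)^3$, where
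\begin{equation*}
\zeta=
\begin{cases}
r(T)^2\;i^{\alpha(T)}&\text{if }\kappa=0,\\
r(TF^{\alpha(T)})^2\;\exp\big((-1)^{\alpha(T)}\,\pi i/4\big)&\text{if }\kappa=1.
\end{cases}
\end{equation*}
Here $\alpha(T)\in\{0,1\}$, and the squares are signs. Thus, the eight possible values of $\kappa$, $\alpha(T)$ and this sign correspond bijectively to the eighth roots of unity.
\end{theorem}

\begin{proof}
The two $A$-edges represent the non-zero class in $H^1(\RP^2,\Z_2)$. So a cycle is non-trivial if and only if it contains exactly one of them, and these terms add up to $\Tr(D\,D_1^{T_A})$. Hence $Z_T=Z_{\Gamma,q}$ for the pin structure that takes the value $1$ on the generator. We apply \cref{thm:pin}, using that $\alpha(P)$ is $\alpha(T)$ times the generator, and that $\ABK(q+2\alpha(P))=(1+(-1)^{\alpha(T)}i)/\sqrt2$. Only the face of type $AB$ can have $h_f\neq1$, and it gives the stated square.
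\end{proof}

We turn to reflections, for which no on-site symmetry is needed. Let $\tilde s$ be an even unitary on $H$ with $\tilde s^2=F$. The partial reflection of fermions is
\begin{equation*}
R_I(v_1\otimes\dots\otimes v_{2n}):=(-1)^{N(N-1)/2}\;\tilde sv_{2n}\otimes\dots\otimes\tilde sv_1,
\end{equation*}
where the $v_j$ are homogeneous and $N$ of them are odd. The sign comes from reversing the order of the odd vectors. The reflection of \cite{SSR17}, which multiplies the fermion operators by $\pm i$, is the case in which $\tilde s$ acts in exterior degree $k$ by $(\pm i)^k$. We call $\omega$ \emph{reflection invariant} if $R_{I_n}$ commutes with $D_{I_n}(\hat\omega)$ for all $n$.

Let $k:=\frac{1+i}2+\frac{1-i}2F$ be the Klein transformation, which is $1$ on even and $i$ on odd vectors. Then $s:=k^{-1}\tilde s$ and $s':=Fs$ are involutions. They define partial reflections $S_I$ and $S_I'$ of the spin chain, with automorphisms $\vartheta$ and $\vartheta'$. Since $i^N(-1)^{N(N-1)/2}=i^{N^2}$ is $1$ for even $N$ and $i$ for odd $N$, we have
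\begin{equation}
\label{eq:klein}
R_I=\tfrac{1+i}2\,S_I+\tfrac{1-i}2\,S_I' .
\end{equation}
Suppose that $\omega$ is split. We let $\sigma$ be the index of $\ph$ with respect to $\vartheta$ if $\ph$ is $\vartheta$-invariant, and put $\sigma:=0$ otherwise. We define $\sigma'$ in the same way, using $\vartheta'$.

\begin{theorem}
\label{thm:fermionreflection}
If $\omega$ is split and reflection invariant, then
\begin{equation*}
e^{2\pi i\nu/8}:=2^{\kappa/2}\Big(\tfrac{1+i}2\,\sigma+\tfrac{1-i}2\,\sigma'\Big)
\end{equation*}
defines an element $\nu\in\Z_8$ with $\nu\equiv\kappa$ modulo two, and $\omega(R_{I_n})\to e^{2\pi i\nu/8}\,m_2(\omega)$. In all other cases, $\omega(R_{I_n})\to0$. The index $\nu$ is additive under stacking, and it takes all eight values.
\end{theorem}

\begin{proof}
The operator $R_I$ is even, so that $\omega(R_I)=\ph(R_I)$. We insert \eqref{eq:klein} and apply \cref{thm:reflection} to $\ph$, once for $s$ and once for $s'$. If $\omega$ is not split, both terms tend to zero. If it is split, we get
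\begin{equation*}
\omega(R_{I_n})\longrightarrow\Big(\tfrac{1+i}2\,\sigma+\tfrac{1-i}2\,\sigma'\Big)\,t_2(\ph,0).
\end{equation*}
On even operators, conjugation by $R_I$ and by $S_I$ agree. So $\omega$ is reflection invariant if and only if $\hat\omega$ is $\vartheta$-invariant. By \cref{lem:JW} this means $\ph\circ\vartheta\in\{\ph,F\ph\}$; in other words, $\ph$ is invariant under $\vartheta$ or under $\vartheta'$. If this fails, then $\sigma=\sigma'=0$. If it holds and $\kappa=0$, then $\sigma$ and $\sigma'$ are both signs, and the bracket is one of $1,i,-1,-i$. If it holds and $\kappa=1$, then exactly one of them is non-zero, and the bracket is one of $\frac12(\pm1\pm i)$.

Stacking means taking the graded tensor product of two chains and of their states. The partial reflection of the stack is the product of two even operators, so that its expectation value is multiplicative. As the limits are non-zero, $\nu$ is additive. Finally, let $d=1$ and $\tilde s=k$, so that $s=1$. For the fixed point state of the Kitaev chain, $\ph$ is the product state of the vector $(|0\rangle+|1\rangle)/\sqrt2$. Here $\kappa=1$, $\sigma=1$ and $\sigma'=0$, and hence $\nu=1$.
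\end{proof}

For the state just considered we have $m_2=2^{-1/2}$. With $T$ acting by complex conjugation, \cref{thm:fermionreflection,thm:timereversal} return the values $e^{\pi i/4}/\sqrt2$ and $e^{\pi i/4}/(2\sqrt2)$ found in \cite{SSR17}.

\begin{remark}
We recall why the indices, and with them the limiting phases, are constant on a gapped phase; the argument is Ogata's \cite{Og20,Og21}. Under the usual regularity assumptions, the ground states along a symmetric gapped path are related by an automorphism $\beta$ generated by a symmetric interaction of rapid decay \cite{BMNS12,BO21}. For fermions the terms are even and can be taken to be supported in intervals, so that they define such an interaction on the spin chain. The sum of the terms that cross the origin is a bounded operator. Removing it shows that $\beta=\operatorname{Ad}(y)\circ(\beta_L\otimes\beta_R)$, where the unitary $y\in\cB$ is fixed by the symmetries, and the half-chain automorphisms $\beta_L,\beta_R$ commute with $G$ and are exchanged by the reflections. Now $\ph\circ\beta$ is given by the vector $\pi_\ph(y)^*\Omega_\ph$ in the representation $\pi_\ph\circ(\beta_L\otimes\beta_R)$. It has the same stabilizer as $\ph$. The operators $r(g)$ and $X$ still implement the symmetries, and $X$ commutes with $\pi_\ph(y)$. Hence $\kappa$, $\alpha$, $\upsilon_\ph$, $\sigma$ and $\sigma'$ are unchanged.
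\end{remark}

\appendix

\section{The Jordan-Wigner transformation of a pure state}
\label{app:JW}

We prove \cref{lem:JW}. Statements of this kind go back to \cite{AM85}, and the split property is discussed in \cite{Mat20}. We include an argument in the form in which we use it.

The GNS space of an even state decomposes as $\cH^0\oplus\cH^1$ according to parity, and $\cH^0$ is the GNS space of the restriction to the even subalgebra. Since $\pi_\omega$ is irreducible, averaging over the parity shows that $\pi_\omega(\cA^0)''$ consists of all even operators. Hence the restriction $\omega^0$ of $\omega$ to $\cA^0\cong\cB^0$ is pure. Let $\ph$ be a pure extension of $\omega^0$ to $\cB$. Then $\frac12(\ph+F\ph)$ is a parity invariant extension, and so it equals $\hat\omega$.

Suppose that $\ph$ and $F\ph$ are equivalent. Then the parity automorphism is implemented on $\cH_\ph$ by a unitary involution $Y$, and $\pi_\ph(\cB^0)''$ is the commutant of $Y$. Since $\omega^0$ is pure, $\Omega_\ph$ lies in one of the two eigenspaces of $Y$, and so $F\ph=\ph$. We conclude that $\pi_{\hat\omega}$ is either $\pi_\ph$, or the direct sum of the inequivalent irreducible representations $\pi_\ph$ and $\pi_{F\ph}$. Its commutant is $\C$ or $\C\oplus\C$, respectively. This identifies the pure states dominated by a multiple of $\hat\omega$.

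It remains to compare the split properties. Let $(\cC,\pi)$ be either $(\cA,\pi_\omega)$ or $(\cB,\pi_{\hat\omega})$, and put $M:=\pi(\cC_{\geq0})''$ and $N:=\pi(\cC^0_{\geq0})''$. Then $N$ is the even part of $M$. If $v$ is an odd self-adjoint unitary at the site $0$, then $M=N\oplus Nv$ is the crossed product of $N$ by $\Z_2$. So there are normal conditional expectations from $M$ onto $N$, and from the $2\times2$ matrices over $N$ onto a copy of $M$. The range of a normal conditional expectation on an algebra of type I is of type I \cite{To59}. Thus, $M$ is of type I if and only if $N$ is.

An odd unitary at the site $-1$ commutes with $N$ and maps $\cH^0$ onto $\cH^1$. Hence $N$ is isomorphic to its restriction to $\cH^0$, and this restriction depends only on $\omega^0$. It follows that $\omega$ is split if and only if $\pi_{\hat\omega}(\cB_{\geq0})''$ is of type I. By the above description of $\pi_{\hat\omega}$, the latter holds if and only if $\ph$ is split.

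\addcontentsline{toc}{section}{\refname}
\end{document}
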